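\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\psb}{\texttt{PSB}}
\newcommand{\fb}{\texttt{FB}}
\newcommand{\cR}{\mathcal{R}}

\title{Short Proofs of Proportionality in Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rule for merging weighted rankings is proportional if each input ranking agrees with the output on at least its share of the candidate pairs, rounded down. Lederer (2025) showed that the Proportional Sequential Borda rule has this property by proving that it is rank-priceable. We give a short proof of this theorem. Instead of tracking the budget through the execution of the rule, we inspect only the last round whose price is not paid in full and the round after it. Combined with an averaging inequality for Borda winners, the same argument shows that the Flow-adjusting Borda rule is pair-priceable. A telescoping sum then recovers Lederer's bound on the average utility of groups, for both rules and with the same constants.
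\end{abstract}

\section{Introduction}

Suppose that a job portal is asked to sort its listings by salary with weight $70\%$ and by commuting time with weight $30\%$. A majoritarian method such as the Kemeny rule returns the salary ranking, so the second criterion has no effect. The user would rather expect each criterion to prevail on at least its share of the comparisons between two listings.

This is a problem of \emph{rank aggregation}, in which a \emph{social welfare function (SWF)} turns weighted input rankings of $m$ candidates into one output ranking. The user's expectation is captured by an axiom called uPJR, which entitles an input ranking of weight $\alpha$ to agree with the output on $\lfloor\alpha\binom m2\rfloor$ pairs. \citet{Led25} gave the first SWFs that satisfy it. In his Proportional Sequential Borda rule (\psb), the input rankings share a budget of $\binom m2$ and buy the positions of the output ranking from top to bottom, at prices $m-1,m-2,\dots,0$. His main theorem states that \psb{} is \emph{rank-priceable}, which implies uPJR. The difficulty is that a round may collect less than its price, and one must show that less than one unit of money is nevertheless left at the end.

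\paragraph{Our Contribution.}
We give a simpler proof of this theorem and extend it to Lederer's other guarantees for \psb{} and for his Flow-adjusting Borda rule (\fb). All statements hold for every profile and every way of breaking ties.
\begin{itemize}
\item We first prove that \psb{} is rank-priceable (Theorem~\ref{thm:psb}). The original proof computes the total budget by induction while at least four candidates remain, makes a separate estimate for three candidates, and distinguishes two further cases for two. We replace all of this by looking at the \emph{last} round that collects less than its price~$k$. This round leaves no more money than it collects, hence less than $k$. The next round collects $k-1$, so less than $1$ remains.
\item We next prove that \fb{} is pair-priceable (Theorem~\ref{thm:fb}). The only additional ingredients are the max-flow min-cut theorem and an averaging inequality (Lemma~\ref{lem:avg}). One cut estimate, valid in every round, replaces the three cut analyses and their subcases in \citet[Appendix~D]{Led25}.
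\item Finally, we prove that both rules give every group of weight $\alpha$ an average utility of at least $\frac{\alpha}{4}\binom m2-\frac{3}{16}$ (Theorem~\ref{thm:avg}). The original proofs determine a worst-case payment schedule and estimate a quartic polynomial. Ours is a telescoping sum.
\end{itemize}

\paragraph{Related Work.}
Proportionality with respect to pairwise comparisons was proposed by \citet{LPW24}, who obtained approximate guarantees, as did \citet{ALP25}. Priceability originates in committee voting \citep{PS20}. The rules, the priceability notions, and all theorems and propositions below are due to \citet{Led25}. We keep the routine parts of his arguments: the proofs of the two propositions, the two lower bounds on the winning Borda score, and the verification of the first three priceability conditions. We also follow him in studying cuts of a network with rescaled capacities and in tracking the part of the budget that belongs to a group.

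The closest later work is by \citet{ALS26}. Their Theorem~3 establishes uPJR for generalizations of \psb{} to all \emph{ratio-bounded} score systems. For Borda scores, this hypothesis is the valid inequality $k/(1+\binom{k+1}{2})\le\frac12$, so they obtain a second proof that \psb{} satisfies uPJR. We have not seen the proof of that theorem and compare only with its statement. Its constant $\frac12$ is the ratio of the average to the maximal Borda score, which is also the source of our estimate~\eqref{eq:half}. Lederer likewise obtains this estimate for the last two paying rounds. We therefore claim no novelty for \eqref{eq:half} in the case of \psb. Our simplification lies in how it is used: ratio-boundedness compares every price with the sum of all remaining prices, whereas we compare a single price with the next one. \citet{ALS26} also construct pair-priceable rankings, but with a different rule based on an eating process, so that result does not cover \fb.

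Lastly, comparing a Borda winner with the average member of a set $Z$ of rivals is a known device \citep{KN19,Led25}. In Lemma~\ref{lem:avg}, we include the winner itself in the average, which is what removes the case distinctions. Quadratic potentials were used earlier to bound average utilities in committee voting \citep{Sko21}.

\section{Preliminaries}

Let $C$ be a set of $m\ge2$ candidates (all results are trivial for $m=1$) and put $M=\binom m2$. We write $\cR$ for the set of \emph{rankings}, i.e., strict linear orders on $C$. Sums over $\succ$ range over $\cR$ unless stated otherwise. A \emph{profile} $R$ assigns non-negative weights with total $1$ to the rankings, and an SWF selects a ranking $\rhd$ for each profile. A \emph{subprofile} of $R$ is a function $S$ with $0\le S({\succ})\le R({\succ})$ for all $\succ$, and its size is $|S|=\sum_{\succ}S({\succ})$.

\subsection{Proportionality Axioms}

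Let $A({\succ})=\{(x,y)\colon x\succ y\}$. The \emph{utility} of $\succ$ for $\rhd$ is $u({\succ},\rhd)=|A({\succ})\cap A(\rhd)|$. For $x\in X\subseteq C$, the \emph{score} that $\succ$ gives to $x$ in $X$ is $u({\succ},x,X)=|\{y\in X\colon x\succ y\}|$. Given an output ranking $\rhd=x_1,\dots,x_m$, listed from best to worst, we abbreviate
\[
X_i=\{x_i,\dots,x_m\}\quad\text{and}\quad u_i({\succ})=u({\succ},x_i,X_i),
\qquad\text{so that}\quad u({\succ},\rhd)=\sum_{i=1}^{m-1}u_i({\succ}).
\]

\begin{definition}[uPJR and sPJR]
Given a profile $R$, a ranking $\rhd$ satisfies \emph{unanimous proportional justified representation (uPJR)} if every ranking $\succ$ has $u({\succ},\rhd)\ge\lfloor M\cdot R({\succ})\rfloor$. It satisfies \emph{strong proportional justified representation (sPJR)} if, for every subprofile $S$, at least $\lfloor M|S|\rfloor$ pairs of $A(\rhd)$ belong to $\bigcup_{{\succ}\colon S({\succ})>0}A({\succ})$.
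\end{definition}

We attribute a property of rankings to an SWF if its output has that property for every profile.

\section{The Proportional Sequential Borda Rule and uPJR}\label{sec:psb}

We begin with the axiom that appears in the main theorem.

\begin{definition}[Rank-Priceability]
Given a profile $R$, we call $\rhd=x_1,\dots,x_m$ \emph{rank-priceable} if there are payments $\pi({\succ},x_i)$ with
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $0\le\pi({\succ},x_i)\le u_i({\succ})$ for all $\succ$ and $i$,
\item $\sum_i\pi({\succ},x_i)\le M\cdot R({\succ})$ for all $\succ$,
\item $\sum_{\succ}\pi({\succ},x_i)\le m-i$ for all $i$, and
\item $\sum_{\succ}\sum_i\pi({\succ},x_i)>M-1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:upjr}
Rank-priceability implies uPJR.
\end{proposition}
\begin{proof}
The unspent amounts $M\cdot R({\succ})-\sum_i\pi({\succ},x_i)$ are non-negative by Condition~(2) and total less than $1$ by Condition~(4). Each is thus less than $1$. By Condition~(1), the integer $u({\succ},\rhd)$ therefore exceeds $M\cdot R({\succ})-1$.
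\end{proof}

We now describe \psb. Each ranking starts with the budget $b_1({\succ})=M\cdot R({\succ})$. In round $i=1,\dots,m$, let $X_i$ be the set of unplaced candidates. Position $i$ is given to a candidate $x_i$ that maximizes the \emph{Borda score} $\sum_{\succ}b_i({\succ})u({\succ},x,X_i)$ over $x\in X_i$. Each ranking then pays an amount $p_i({\succ})$ and keeps $b_{i+1}({\succ})=b_i({\succ})-p_i({\succ})$. The \emph{price} of the round is $k=m-i$, so the prices add up to $M$. We denote the total budget, the total payment, and the winning score by
\[
B_i=\sum_{\succ}b_i({\succ}),\qquad P_i=\sum_{\succ}p_i({\succ}),\qquad U_i=\sum_{\succ}b_i({\succ})u_i({\succ}).
\]
When a round is fixed, we drop the index $i$. In particular, $|X|=k+1$ and $0\le u({\succ})\le k$. Nothing is paid if $k=0$. If $k\ge1$, then \psb{} charges
\[
p({\succ})=\min\left(\frac{k\,b({\succ})u({\succ})}{U},\ b({\succ})\right).
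\]
The first arguments of these minima sum to $k$, so no round collects more than its price. Hence, some money is available whenever $k\ge1$, and the denominator $U$ is positive.

We call a round \emph{short} if $P<k$. Such rounds do occur.

\begin{example}[Short rounds]\label{ex:short}
Give weight $\frac14$ to each of the rankings $xyz$, $xzy$, $yzx$, and $zyx$. Every budget is $\frac34$ and every Borda score is $3$. If $x$ is chosen, the first two rankings pay all they have, so the round of price $2$ collects $\frac32$. The round of price $1$ then collects $\frac34$, and $\frac34$ is left over. Both rounds are short, and each collects exactly half of the available money.
\end{example}

\begin{theorem}\label{thm:psb}
\psb{} is rank-priceable and hence satisfies uPJR.
\end{theorem}
\begin{proof}
We take $\pi({\succ},x_i)=p_i({\succ})$.

\emph{Conditions (1) to (3):} In a round of price $k\ge1$, the favorite remaining candidate of $\succ$ has a Borda score of at least $k\,b({\succ})$. Thus $U\ge k\,b({\succ})$, which gives $0\le p({\succ})\le u({\succ})$. Conditions~(2) and~(3) hold because $p({\succ})\le b({\succ})$ and $P\le k$ in every round.

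\emph{Condition (4):} We first show that
\begin{equation}\label{eq:half}
P\ge B/2\quad\text{in every short round.}\tag{$*$}
\end{equation}
A short round has $k\ge1$ and $U<k^2$, since for $U\ge k^2$ every ranking would pay the first argument of its minimum. Both arguments are therefore at least $b({\succ})u({\succ})/k$, and so $P\ge U/k$. Each ranking hands out the scores $0,\dots,k$, so the average Borda score is $kB/2$. Hence $U\ge kB/2$, which proves \eqref{eq:half}.

If no round is short, the payments total $M$. Otherwise, consider the last short round. By \eqref{eq:half}, it leaves $B-P\le P<k$ units of money. The next round is not short and collects $k-1$ of them. Thus, less than $1$ of the initial $M$ units remains unspent.
\end{proof}

\begin{remark}\label{rem:last}
The last paragraph does not use the payment formula. It shows that the payments total more than $M-1$ under any payment scheme for which $0\le P\le k$ in every round and \eqref{eq:half} holds.
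\end{remark}

\section{The Flow-adjusting Borda Rule and sPJR}

To obtain guarantees for groups, the payments are attached to pairs instead of positions.

\begin{definition}[Pair-Priceability]
Given a profile $R$, we call $\rhd$ \emph{pair-priceable} if there are payments $\pi({\succ},a)\in[0,1]$, for ${\succ}\in\cR$ and $a\in A(\rhd)$, with
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $\pi({\succ},a)=0$ whenever $a\notin A({\succ})$,
\item $\sum_a\pi({\succ},a)\le M\cdot R({\succ})$ for all $\succ$,
\item $\sum_{\succ}\pi({\succ},a)\le1$ for all $a$, and
\item $\sum_{\succ}\sum_a\pi({\succ},a)>M-1$.
\end{enumerate}
\end{definition}

\begin{proposition}
Pair-priceability implies sPJR.
\end{proposition}
\begin{proof}
As in Proposition~\ref{prop:upjr}, the unspent amounts are non-negative and total less than~$1$. Hence, the rankings in the support of a subprofile $S$ together pay more than $M|S|-1$. They pay only for pairs of $A(\rhd)$ that one of them agrees with, and at most $1$ for each. There are thus at least $\lfloor M|S|\rfloor$ such pairs.
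\end{proof}

The rule \fb{} differs from \psb{} only in its payments, so we keep the notation of Section~\ref{sec:psb}. In a round with price $k\ge1$ and Borda winner $x$, it builds a network with source $s$, sink $t$, and
\begin{itemize}[itemsep=0pt]
\item an edge of capacity $b({\succ})$ from $s$ to each ranking $\succ$,
\item an edge of infinite capacity from $\succ$ to each $y\in X$ with $x\succ y$, and
\item an edge of capacity $1$ from each $y\in X\setminus\{x\}$ to $t$.
\end{itemize}
The \emph{rate} of a flow is the least $\rho\ge0$ such that at most $\rho\,b({\succ})u({\succ})$ units pass through each ranking~$\succ$. The rule picks a maximum flow of least rate, and $p({\succ})$ is the amount passing through~$\succ$. The capacities ensure that $0\le p({\succ})\le b({\succ})$ and $P\le k$.

For the next two lemmas, we fix such a round. Given $Z\subseteq X\setminus\{x\}$, let $N(Z)$ be the set of rankings that place $x$ above at least one member of $Z$.

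\begin{lemma}\label{lem:avg}
Every $Z\subseteq X\setminus\{x\}$ satisfies $\sum_{{\succ}\in N(Z)}b({\succ})u({\succ})\ge|Z|\cdot B/2$.
\end{lemma}
\begin{proof}
The scores that $\succ$ gives to the members of $Z\cup\{x\}$ in $X$ are $|Z|+1$ distinct integers. If $\ell({\succ})$ is the smallest of them, their mean is at least $\ell({\succ})+|Z|/2$. Since the Borda score of $x$ is at least the mean Borda score of $Z\cup\{x\}$, we obtain
\[
\sum_{\succ}b({\succ})\bigl(u({\succ})-\ell({\succ})\bigr)\ge|Z|\cdot B/2.
\]
The difference $u({\succ})-\ell({\succ})$ is zero outside $N(Z)$ and at most $u({\succ})$ on $N(Z)$.
\end{proof}

We will use the max-flow min-cut theorem \citep{FF56}: the maximum value of a flow equals the minimum capacity of a cut. Here, a cut splits the vertices into a side containing $s$ and a side containing $t$, and its capacity is the total capacity of the edges from the former to the latter.

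\begin{lemma}\label{lem:flow}
The network has a flow of value at least $\min(k,B/2)$ and rate at most $2/B$.
\end{lemma}
\begin{proof}
Let $\rho=\min(2/B,1/k)$ and lower the capacity of each edge $(s,{\succ})$ to $\rho\,b({\succ})u({\succ})$, which is at most $b({\succ})$. Consider a cut of finite capacity and let $Z$ be the set of candidates on the side of $t$. All rankings in $N(Z)$ lie on this side too, because no infinite edge is cut. By Lemma~\ref{lem:avg} and $\rho B/2\le1$, the capacity of the cut is at least
\[
(k-|Z|)+|Z|\cdot\frac{\rho B}{2}\ \ge\ k\cdot\frac{\rho B}{2}\ =\ \min(k,B/2).
\]
A maximum flow for the lowered capacities is therefore as required.
\end{proof}

\begin{theorem}\label{thm:fb}
\fb{} is pair-priceable and hence satisfies sPJR. This remains true if an arbitrary maximum flow is used in each round.
\end{theorem}
\begin{proof}
For $i<j$, let $\pi({\succ},(x_i,x_j))$ be the flow from $\succ$ to $x_j$ in round $i$, or $0$ if there is no such edge. Condition~(1) holds by the choice of edges, Condition~(2) because $p({\succ})\le b({\succ})$ in every round, and Condition~(3) because the only edge leaving $x_j$ has capacity $1$. Lemma~\ref{lem:flow} gives $P\ge\min(k,B/2)$ and thus \eqref{eq:half}. Condition~(4) now follows from Remark~\ref{rem:last}.
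\end{proof}

We conclude with the guarantee on average utilities, which we prove for both rules at once.

\begin{theorem}\label{thm:avg}
If $\rhd$ is the output of \psb{} or \fb{} for a profile $R$, then every subprofile $S$ with $|S|>0$ satisfies
\[
\frac1{|S|}\sum_{\succ}S({\succ})u({\succ},\rhd)\ \ge\ \binom m2\cdot\frac{|S|}{4}-\frac3{16}.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: Budgets and payments.} No round collects more than its price, so a round of price $k\ge3$ has $B\ge k+\dots+1\ge2k$. By \eqref{eq:half}, it is not short. Also by \eqref{eq:half}, every round leaves at most $\max(B-k,B/2)$. Hence, the rounds of price $2$ (if $m\ge3$), $1$, and $0$ start with total budgets of at most $3$, $\frac32$, and $\frac34$, respectively. Moreover,
\begin{equation}\label{eq:rate}
\frac B2\cdot p({\succ})\le b({\succ})u({\succ})\ \text{ if }k\ge3,
\qquad\text{and}\qquad
p({\succ})\le b({\succ})u({\succ})\ \text{ always.}\tag{$**$}
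\end{equation}
For \psb, the first inequality follows from $U\ge kB/2$. For \fb, it holds because the flow of Lemma~\ref{lem:flow} has value $k$ and is thus maximum, so the chosen flow also has rate at most $2/B$. The second inequality holds because $p({\succ})\le b({\succ})$ and rankings with $u({\succ})=0$ pay nothing.

\emph{Step 2: Telescoping.} Let $w({\succ})=S({\succ})/R({\succ})$, with $0/0=0$, and let $\sigma_i=\sum_{\succ}w({\succ})b_i({\succ})$ be the budget of $S$ in round $i$. Then $0\le\sigma_i\le B_i$ and $\sigma_1=M|S|$. For $i<m$, put
\[
c_i=\tfrac14\left(\sigma_i+\sigma_{i+1}-\tfrac34\right),
\qquad\text{and let}\qquad
\Phi(\sigma)=\tfrac14\,\sigma\left(\sigma-\tfrac34\right).
\]
We always have $c_i\le B_i/2$, and $c_i\le\frac14(3+\frac32-\frac34)<1$ if the price is at most $2$. So \eqref{eq:rate} gives $c_i\,p_i({\succ})\le b_i({\succ})u_i({\succ})$ for all $i<m$. Since $w({\succ})b_i({\succ})\le M\cdot S({\succ})$, it follows that
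\[
\Phi(\sigma_i)-\Phi(\sigma_{i+1})=c_i(\sigma_i-\sigma_{i+1})
=\sum_{\succ}w({\succ})\,c_i\,p_i({\succ})\le M\sum_{\succ}S({\succ})u_i({\succ}).
\]
We sum over $i<m$ and note that $\Phi(\sigma_m)\le0$ because $0\le\sigma_m\le\frac34$. This yields $\Phi(M|S|)\le M\sum_{\succ}S({\succ})u({\succ},\rhd)$, and it remains to divide by $M|S|$.
\end{proof}

\section{Conclusion}

Both \psb{} and \fb{} are priceable for the same reason: a round that misses its price collects at least as much money as it leaves, and the next price is lower by only one. For \psb, the first fact holds because the winning Borda score is at least the average one. For \fb, it follows by applying this comparison to every set of candidates that contains the winner.

Since Remark~\ref{rem:last} does not depend on how candidates are selected, it may help in analyzing other sequential rules. In particular, it would be interesting to know which other single-winner rules always select a candidate whose network carries a flow of value $\min(k,B/2)$, as each of them gives rise to a pair-priceable SWF.

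\end{document}
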